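# The range of powers for semilinear damped waves on Heisenberg, stratified and graded groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruzhansky and Tokmagambetov proved small-data global well-posedness for the damped wave equation with mass on graded Lie groups, for powers $p\le Q/(Q-2)$. On the Heisenberg group $\mathbb H^n$ this means $p\le 1+1/n$. We show that their theorem holds on $\mathbb H^n$ if and only if $p\le 1+4/(4n-1)$, and we find the exact range on every H-type group. On every non-abelian stratified group the theorem holds strictly beyond $Q/(Q-2)$ and fails strictly below the energy-critical power. A main ingredient is a dispersive estimate for the wave equation on stratified groups of arbitrary step.

## 1. Results

Let $G$ be a graded Lie group with Lie algebra $\mathfrak g=V_1\oplus\dots\oplus V_s$, dilations $\delta_\lambda$ and homogeneous dimension $Q$. Let $\mathcal R$ be a positive Rockland operator of degree $\nu$. Evaluating $\mathcal R$ at characters shows that $\nu=2k$ is even. Put
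$$A=\mathcal R^{1/2},\qquad d=Q/k,\qquad H=\operatorname{dom}A=H^{\nu/2}(G),\qquad E=H\times L^2,\qquad \mathbf u=(u,u_t).$$
For fixed $b,m>0$ we study
$$u_{tt}+\mathcal Ru+bu_t+mu=f(u),\qquad \mathbf u(0)\in E, \tag{1}$$
where $p>1$ and $f:\mathbb C\to\mathbb C$ satisfies
$$f(0)=0,\qquad |f(u)-f(v)|\le C(|u|^{p-1}+|v|^{p-1})|u-v|. \tag{F$_p$}$$
A *solution* on an interval $I$ is a function $u\in C(I;H)\cap C^1(I;L^2)$ with $f(u)\in L^1_{loc}$ that satisfies (1) in distributions. A *free* solution is one with $f=0$.

**Definition.** $\mathrm{WP}(p)$ is the following statement. For every $f$ satisfying (F$_p$) there are $\varepsilon,\kappa,C>0$ such that every datum with $\|\mathbf u(0)\|_E\le\varepsilon$ has a global solution, this solution is unique on every $[0,T]$, and $\|\mathbf u(t)\|_E\le Ce^{-\kappa t}\|\mathbf u(0)\|_E$.

### Previous results

The main theorem of Ruzhansky and Tokmagambetov [RT, Theorems 3.2 and 4.6] is $\mathrm{WP}(p)$ for $Q\ge3$ and $p\le Q/(Q-2)$. Later work on the massless equation [GP, DKMR] determines lower, Fujita-type thresholds and keeps this upper restriction.

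For $\sigma\ge0$ consider the dispersive estimate
$$\|e^{itA}\psi(A)\|_{L^1\to L^\infty}\le C_\psi(1+|t|)^{-\sigma}\qquad\text{for all }\psi\in C_c^\infty(0,\infty). \tag{D$_\sigma$}$$
For the sub-Laplacian on $\mathbb H^n$, Bahouri, Gérard and Xu [BGX] proved it with $\sigma=1/2$; see [BG] for semilinear waves in that setting. On an H-type group with centre of dimension $\ell$ it holds with $\sigma=\ell/2$ [DH, ST]. Related results in step two are in [BFG, BF]. In higher step I know of no dispersive estimate for general groups. Obstructions for the Schrödinger equation on the Engel group are given in [Be].

### New results

**Theorem A.** Let $\mathcal R$ be a sub-Laplacian on a non-abelian stratified group of step $s$.

1. There is $\sigma>0$, depending only on $s$, such that $\mathrm{WP}(p)$ holds for $1<p\le 1+\frac{2}{Q-2-\sigma}$.
2. $\mathrm{WP}(p)$ fails for every $p>1+\frac4{Q-1}$.
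3. For the standard sub-Laplacian on an H-type group with $\dim V_1=2n$ and $\dim V_2=\ell$,
$$\mathrm{WP}(p)\iff p\le 1+\frac{4}{4n+3\ell-4}.$$

For example, on $\mathbb H^1$ the range $p\le2$ of [RT] becomes $p\le7/3$. This is optimal, although the energy-critical power $1+\frac4{Q-2}$ is $3$.

**Theorem B.** Let $\mathcal R$ be a positive Rockland operator on a graded group.

1. $\mathrm{WP}(p)$ holds for all $p>1$ if $Q\le\nu$, and for $1<p\le Q/(Q-\nu)$ if $Q>\nu$.
2. If $Q>\nu$ and $V_{\nu/2}$ contains no nonzero central element, then $\mathrm{WP}(p)$ holds for $1<p\le p_0$ with some $p_0>Q/(Q-\nu)$.
3. For the square of the sub-Laplacian on $\mathbb H^n$, $n\ge2$, $\mathrm{WP}(p)$ holds if and only if $p\le Q/(Q-\nu)$.

The failure asserted in both theorems is strong: **for some $f$ satisfying (F$_p$), a residual set of data in $E$ has no solution on any interval $[0,T]$.** This $f$ is complex-valued, as [RT] allows. For the pure powers $\alpha|u|^{p-1}u$ we prove a weaker failure, in Proposition 6(ii).

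**Theorem C.** (D$_\sigma$) holds for some $\sigma>0$, depending only on $s$ and $\nu$, in each of the following cases:

- (a) $V_{\nu/2}$ contains no nonzero central element;
- (b) $\mathcal R$ is a sub-Laplacian on a stratified group with $Q\ge3$.

Theorem B(1) needs only the Sobolev embedding, and existence in A(3) is a standard consequence of the known dispersive estimate. To my knowledge the following are new: Theorem C, its consequences A(1) and B(2), uniqueness in the full energy class above the Sobolev range, and all the optimality and non-existence statements. The exact threshold on a general stratified group is not determined here.

### Standard facts used

If $F$ is Schwartz, then $F(\mathcal R)$ has a Schwartz convolution kernel (Hulanicki's theorem). If $d>2$, then $H\subset L^r$ for $2\le r\le 2d/(d-2)$. If $d\le2$, this holds for $2\le r<\infty$. For a sub-Laplacian and $X\in V_j$ we have $\|Xu\|_2\lesssim\|A^ju\|_2$. See [FR, Chapter 4].

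Fix $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $N\in2^{\mathbb Z}$ put $S_N=\chi(A/N)$ and $P_N=S_N-S_{N/2}$. For $2\le r<\infty$ and $h\in L^2$ we have the Bernstein and Littlewood–Paley inequalities [CR]
$$\|P_Nh\|_r\lesssim N^{d(1/2-1/r)}\|P_Nh\|_2,\qquad \|h\|_r^2\lesssim\sum_N\|P_Nh\|_r^2. \tag{2}$$
We give $\mathfrak g$ a Euclidean norm for which the $V_j$ are orthogonal, and write $x=\exp(x_1+\dots+x_s)$ with $x_j\in V_j$. For $j>s$ we set $V_j=0$ and $x_j=0$.

## 2. Proof of Theorem C

### A polar formula for the kernel

Let $B=\mathcal R^{1/\nu}$, so that $A=B^k$. Let $\Pi_\lambda$ be the kernel of $1_{[0,\lambda]}(B)$. Since $1_{[0,1]}(B)=S_11_{[0,1]}(B)S_1$, the kernel $\Pi_1$ is the convolution of an $L^2$ function with a Schwartz function, so it is smooth. By homogeneity, $\Pi_\lambda=\lambda^Q\,\Pi_1\circ\delta_\lambda$.

Set $\Phi=\partial_\lambda\Pi_\lambda|_{\lambda=1}$. This function is smooth. It is positive definite, being the limit of the positive definite functions $(\Pi_{1+\epsilon}-\Pi_1)/\epsilon$. Also $\partial_\lambda\Pi_\lambda=\lambda^{Q-1}\Phi\circ\delta_\lambda$. For $F\in C^1_c([0,\infty))$ the kernel of $F(B)$ is therefore
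$$-\int_0^\infty F'(\lambda)\Pi_\lambda(x)\,d\lambda=\int_0^\infty F(\lambda)\,\Phi(\delta_\lambda x)\,\lambda^{Q-1}d\lambda. \tag{3}$$

By the GNS construction, $\Phi(x)=\langle\varrho(x)v,v\rangle$ for some unitary representation $\varrho$. The function $\operatorname{Re}\Phi$ is smooth, bounded and maximal at the identity. Hence, for $Y\in\mathfrak g$,
$$\|\varrho(e^Y)v-v\|=\big(2\Phi(1)-2\operatorname{Re}\Phi(e^Y)\big)^{1/2}\lesssim|Y|,\qquad\text{and so}\quad \|Y\Phi\|_\infty\lesssim|Y|. \tag{4}$$

It suffices to bound the kernel $K_t$ of $e^{itA}\psi(B)$ for $\psi\ge0$ and $|t|\ge1$. With $w(\lambda)=\psi(\lambda)\lambda^{Q-1}$,
$$K_t(x)=\int e^{it\lambda^k}\Phi(\delta_\lambda x)\,w(\lambda)\,d\lambda .$$
We prove two complementary bounds. The first is a quantitative form of the Mautner argument for decay of matrix coefficients (cf. [HM]).

**Lemma 1.** $|K_t(x)|\lesssim\|\operatorname{Ad}x\|^{-1/3}$, uniformly in $t$.

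*Proof.* Choose a unit vector $Y$ such that $Z=\operatorname{Ad}(x)Y$ has norm $\|\operatorname{Ad}x\|$. Then $xe^{\tau Y}=e^{\tau Z}x$. By (4), for $\lambda\in\operatorname{supp}w$,
$$\Phi(\delta_\lambda x)=\langle\varrho(\delta_\lambda x)v,\varrho(\delta_\lambda e^{-\tau Z})v\rangle+O(|\tau|).$$
Averaging over $\tau\in[0,\epsilon]$ gives $|\Phi(\delta_\lambda x)|\lesssim\epsilon+\|v_\lambda\|$, where $v_\lambda=\epsilon^{-1}\int_0^\epsilon\varrho(\delta_\lambda e^{-\tau Z})v\,d\tau$. Since $K_0$ is Schwartz,
$$\int\|v_\lambda\|^2w(\lambda)\,d\lambda=\epsilon^{-2}\int_0^\epsilon\!\!\int_0^\epsilon K_0(e^{(\tau'-\tau)Z})\,d\tau\,d\tau'\lesssim\frac1{\epsilon|Z|}.$$
Thus $|K_t(x)|\lesssim\epsilon+(\epsilon|Z|)^{-1/2}$. Take $\epsilon=|Z|^{-1/3}$. ∎

The second bound uses products of a curve in a free nilpotent group, an idea of Ricci and Stein [RS].

**Lemma 2.** There is $c=c(s,k)>0$ such that $|K_t(x)|\lesssim|t|^{-c}$ whenever $|x_k|\le|t|^{1/2}$.

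*Proof.* Let $\mathfrak f$ be the free nilpotent Lie algebra of step $s$ on generators $e_j$, $1\le j\le\max(s,k)$. In the corresponding group put
$$\gamma(\lambda)=\exp\sum_j\lambda^je_j,\qquad \Gamma_M(\lambda_1,\dots,\lambda_{2M})=\gamma(\lambda_1)^{-1}\gamma(\lambda_2)\cdots\gamma(\lambda_{2M-1})^{-1}\gamma(\lambda_{2M}).$$

*Step 1: some $\Gamma_M$ is a submersion at some point.* Choose $M$ and a point so that the image $\mathfrak v\subset\mathfrak f$ of $\Gamma_M^{-1}d\Gamma_M$ has the largest possible dimension. Let $g$ belong to the group generated by $\gamma(\mathbb R)$. Since $\gamma(0)=1$, $g$ is a value of some $\Gamma_{M'}$.

Append to the chosen point parameters that produce $g$, followed by a pair $(\lambda,\lambda)$. The image of the new differential contains both $\operatorname{Ad}(g^{-1})\mathfrak v$ and $\omega(\lambda):=\gamma(\lambda)^{-1}\gamma'(\lambda)$. By maximality, $\operatorname{Ad}(g)\omega(\lambda)\in\mathfrak v$.

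The span of all the vectors $\operatorname{Ad}(g)\omega(\lambda)$ is invariant under each $\operatorname{Ad}\gamma(\lambda)$. It is thus invariant under the logarithms $\sum\lambda^j\operatorname{ad}e_j$, and so under each $\operatorname{ad}e_j$. Hence it is an ideal. It maps onto $\mathfrak f/[\mathfrak f,\mathfrak f]$, because $\omega(\lambda)\equiv\sum j\lambda^{j-1}e_j$ there. As $\mathfrak f$ is nilpotent, this ideal is all of $\mathfrak f$. So $\mathfrak v=\mathfrak f$.

Write $\Gamma=\Gamma_M$. The matrix $\Gamma^{-1}d\Gamma$ has polynomial entries. By Cramer's rule there are a polynomial $J\not\equiv0$ and a polynomial vector field $W$ on $\mathbb R^{2M}$ with $\Gamma^{-1}d\Gamma(W)=Je_k$. The objects $M,J,W$ depend only on $s$ and $k$.

*Step 2: integration by parts.* Let $h$ be the homomorphism into $\mathbb R\times G$ determined by $e_k\mapsto(t,x_k)$ and $e_j\mapsto(0,x_j)$ for $j\ne k$. Then $h(\gamma(\lambda))=(\lambda^kt,\delta_\lambda x)$. Let $\Psi$ be the composition of $(\tau,y)\mapsto e^{i\tau}\Phi(y)$ with $h\circ\Gamma$. This function is bounded, and by (4)
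$$W\Psi=J\cdot\big(it\Psi+O(|x_k|)\big). \tag{5}$$

Put $\mathcal T=\int e^{it\lambda^k}\varrho(\delta_\lambda x)w(\lambda)\,d\lambda$ and $a=w^{\otimes2M}$. By Cauchy–Schwarz and Jensen's inequality for the spectral measure of $\mathcal T^*\mathcal T$,
$$|K_t(x)|^{2M}=|\langle\mathcal Tv,v\rangle|^{2M}\lesssim\langle(\mathcal T^*\mathcal T)^Mv,v\rangle=\int a\Psi.$$

By the sublevel set estimate for polynomials, $|\{|J|\le2\epsilon\}\cap\operatorname{supp}a|\lesssim\epsilon^{c'}$, with $c'=1/\max(1,\deg J)$. This bounds the contribution of $a\chi(J/\epsilon)$. For $a_\epsilon=a(1-\chi(J/\epsilon))$, use (5) to write $\Psi=(itJ)^{-1}W\Psi+O(|x_k|/|t|)$, and integrate by parts. Since $\operatorname{div}(a_\epsilon W/J)=O(\epsilon^{-2})$ for $\epsilon\le1$,
$$|K_t(x)|^{2M}\lesssim\epsilon^{c'}+\epsilon^{-2}|t|^{-1}+|x_k|/|t|.$$
Take $\epsilon=|t|^{-1/4}$. ∎

**Case (a).** The map $\operatorname{ad}$ is injective on $V_k$. The operator $\operatorname{ad}x_k$ is the degree-$k$ component of $\operatorname{ad}\log x=\log\operatorname{Ad}x$, which is a fixed polynomial of degree at most $s$ in $\operatorname{Ad}x$. Since $\|\operatorname{Ad}x\|\ge1$, we get $|x_k|\lesssim\|\operatorname{Ad}x\|^s$. If $|x_k|\ge|t|^{1/2}$, Lemma 1 gives $|K_t(x)|\lesssim|t|^{-1/(6s)}$. Otherwise Lemma 2 applies.

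**Case (b).** By (a) we may assume that $V_1$ contains a nonzero central vector. Splitting it off orthogonally, in the metric that defines $\mathcal R$, gives $G=\mathbb R\times G'$ and $\mathcal R=-\partial_y^2+\mathcal R'$, with $\mathcal R'$ a sub-Laplacian on $G'$. By (3) on $G'$,
$$K_t(y,x')=\frac1{2\pi}\int_0^\infty\!\!\int_{\mathbb R}e^{iy\xi+it\sqrt{\xi^2+\lambda^2}}\,\psi\big(\sqrt{\xi^2+\lambda^2}\big)\,d\xi\ \Phi_{G'}(\delta_\lambda x')\,\lambda^{Q-2}d\lambda.$$
The second $\xi$-derivative of the phase has size $\gtrsim|t|\lambda^2$. Van der Corput's lemma gives $|K_t|\lesssim|t|^{-1/2}\int_0^C\lambda^{Q-3}d\lambda\lesssim|t|^{-1/2}$. This proves Theorem C. ∎

## 3. Dispersion implies well-posedness

**Proposition 3.** $\mathrm{WP}(p)$ holds whenever $H\subset L^{2p}$. If (D$_\sigma$) holds with $0<\sigma<\min(\frac{d-2}2,\frac d3)$, then $\mathrm{WP}(p)$ holds for $1<p\le D/(D-2)$, where $D=d-\sigma$. In both cases, for small data,
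$$\sup_t\|\mathbf u(t)-\mathbf u_{\rm lin}(t)\|_E\lesssim\|\mathbf u(0)\|_E^p, \tag{6}$$
where $u_{\rm lin}$ is the free solution with the same data.

Put $r=2p$. If $H\subset L^r$, put $q=2p$; Lemmas 4 and 5 are then not needed. Otherwise $p>d/(d-2)$. In that case we decrease $\sigma$ so that $p=D/(D-2)$, and put $q=D/\sigma$. The hypotheses give
$$\max(2,p)<q<\infty,\qquad \frac12-\frac1r=\frac1D,\qquad \frac dD=1+\frac1q,\qquad p<\frac{d+2}{d-2}.$$
In either case $\theta:=1-p/q>0$ and $H\subset L^{p+1}$. Every solution therefore has $f(u)\in C(I;H^*)$ and satisfies Duhamel's formula.

**Lemma 4.** If $u_{tt}+A^2u=F_1+F_2$ on $I=[t_0,t_1]$, then for dyadic $N$,
$$\|S_Nu\|_{L^q_IL^r}\lesssim\|\mathbf u(t_0)\|_E+\|F_1\|_{L^1_IL^2}+N\|F_2\|_{L^{q'}_IL^{r'}}.$$

*Proof.* By scaling, $\|e^{itA}\psi(A/M)\|_{1\to\infty}\lesssim M^{D}|t|^{-\sigma}$. Interpolation with the $L^2$ bound gives
$$\|e^{itA}\psi(A/M)\|_{r'\to r}\lesssim M^2|t|^{-2/q}. \tag{7}$$
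The Hardy–Littlewood–Sobolev inequality and the $TT^*$ argument give $\|e^{\pm itA}P_Mh\|_{L^qL^r}\lesssim M\|P_Mh\|_2$. By (2) and $q\ge2$, it follows that $\|e^{\pm itA}h\|_{L^qL^r}\lesssim\|Ah\|_2$. This handles the data and, by Minkowski's inequality, $F_1$.

By (7) and Hardy–Littlewood–Sobolev, $\int_{t_0}^tA^{-1}\sin((t-\tau)A)P_MF_2(\tau)\,d\tau$ has $L^qL^r$ norm $\lesssim M\|F_2\|_{L^{q'}L^{r'}}$. Sum over dyadic $M\le N$. ∎

The next lemma gives uniqueness with no auxiliary condition. It uses frequency-dependent time intervals, in the spirit of [BGT].

**Lemma 5.** Every solution on a compact interval $I_0$ belongs to $L^q(I_0;L^r)$.

*Proof.* Constants in this proof may depend on $\sup_{I_0}\|\mathbf u\|_E$, but not on the parameters $\tau\in(0,1]$ and $K\ge1$. Write $u_N=S_Nu$ and set
$$X(K)=\sup\big\{\|u_N\|_{L^q_IL^r}:\ N\ge1\text{ dyadic},\ I\subset I_0\text{ an interval},\ |I|\le\min(\tau,K/N)\big\}.$$
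By Bernstein's inequality, $\|u_N(t)\|_r\lesssim N^{1/q}$, so $X(1)\le C_0$. Bisecting intervals gives $X(2K)\le2X(K)$.

Fix an admissible pair $(N,I)$. Apply Lemma 4 with
$$F_1=f(u_N)-bu_t-mu,\qquad F_2=\sum_{M\ge N}\big(f(u_{2M})-f(u_M)\big).$$
The series converges to $f(u)-f(u_N)$ in $L^{(p+1)/p}$ at each time. We have $\|F_1\|_{L^1_IL^2}\lesssim1+\tau^\theta X(K)^p$. Since $\frac1{r'}=\frac{p-1}r+\frac12$ and $\|u_{2M}-u_M\|_2\lesssim M^{-1}$,
$$\|f(u_{2M})-f(u_M)\|_{L^{q'}_IL^{r'}}\lesssim\tau^\theta M^{-1}\big(\|u_M\|_{L^q_IL^r}+\|u_{2M}\|_{L^q_IL^r}\big)^{p-1}.$$
Splitting $I$ into $2M/N$ equal pieces bounds the bracket by $C(M/N)^{1/q}X(K)$. As $(p-1)/q<1$, the sum $\sum_{M\ge N}(N/M)^{1-(p-1)/q}$ is bounded. After enlarging $C_0$, we obtain
$$X(K)\le C_0+C_0\tau^\theta\big(X(K)^p+X(K)^{p-1}\big). \tag{8}$$

Choose $\tau$ with $\tau^\theta\big((4C_0)^p+(4C_0)^{p-1}\big)\le1$. If $X(K)\le2C_0$, then $X(2K)\le4C_0$, and (8) improves this to $X(2K)\le2C_0$. By induction, $X(2^j)\le2C_0$ for all $j$. Thus $\|u_N\|_{L^q_IL^r}\le2C_0$ for all $N$ whenever $|I|\le\tau$. Fatou's lemma finishes the proof. ∎

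*Proof of Proposition 3.* For a free solution and small $\eta>0$, the quantity
$$\|u_t\|_2^2+\|Au\|_2^2+(m+\eta b)\|u\|_2^2+2\eta\operatorname{Re}\langle u,u_t\rangle$$
is comparable to $\|\mathbf u\|_E^2$. Its derivative is $-2(b-\eta)\|u_t\|_2^2-2\eta(\|Au\|_2^2+m\|u\|_2^2)$. So the free flow on $E$ has norm $\lesssim e^{-\kappa t}$ for some $\kappa>0$.

Let $\|u\|_{S(I)}=\|\mathbf u\|_{L^\infty_IE}+\|u\|_{L^q_IL^r}$. Suppose $u$ solves the linear damped equation with source $F$ on $I=[t_0,t_1]$, where $|I|\le1$. Then
$$\|u\|_{S(I)}\lesssim\|\mathbf u(t_0)\|_E+\|F\|_{L^1_IL^2}. \tag{9}$$
This follows from Duhamel's formula together with either the Sobolev embedding, or Lemma 4 with $F_1=F-bu_t-mu$, $F_2=0$ and $N\to\infty$. By Hölder's inequality,
$$\|f(u)-f(v)\|_{L^1_IL^2}\lesssim|I|^\theta\big(\|u\|_{S(I)}+\|v\|_{S(I)}\big)^{p-1}\|u-v\|_{S(I)}. \tag{10}$$

Put $\|u\|_*=\sup_{j\ge0}e^{\kappa j}\|u\|_{S([j,j+1])}$. The decay of the free flow and (9) give
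$$\|u\|_*\lesssim\|\mathbf u(0)\|_E+\sum_je^{\kappa j}\|F\|_{L^1([j,j+1];L^2)}.$$
By (10) and $\sum_j e^{-(p-1)\kappa j}<\infty$, the Duhamel map has Lipschitz constant $O(\rho^{p-1})$ on the ball $\|u\|_*\le\rho$. For small data and $\rho=C\|\mathbf u(0)\|_E$ it is a contraction of this ball. This gives existence, decay and (6).

Any two solutions on $[0,T]$ have finite $S([0,T])$ norm, by the Sobolev embedding or Lemma 5. If their data agree, then (9) and (10), applied on successive short intervals, show that they coincide. ∎

## 4. Wave packets imply non-existence

We say that $\mathcal R$ *has packets of dimension $D$* if there are $t_0>0$ and, for all large $N$, a central element $h_N\in G$ and a free solution $v_N$ with the following properties. Here $\Theta_Nu=u(\cdot\,h_N)-u$.

- **(P1)** $\|\Theta_Nu\|_2\lesssim N^{-1}\|Au\|_2$ for all $u\in H$.
- **(P2)** $\|\mathbf v_N(0)\|_E\lesssim N$.
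- **(P3)** For each $t\in[0,t_0]$ there is a set $\Omega$ with $|\Omega|\lesssim N^{-D}$ and $\|\Theta_Nv_N(t)\|_{L^2(\Omega)}\gtrsim1$.

**Proposition 6.** Suppose that $d>2$, that $\mathcal R$ has real coefficients, and that it has packets of dimension $D>(d+2)/2$. Let $p>D/(D-2)$.

- (i) For some $f$ satisfying (F$_p$), the data that have a solution on some $[0,T]$ form a meagre subset of $E$. In particular $\mathrm{WP}(p)$ fails.
- (ii) Let $p\le\frac{d+2}{d-2}$ and $f(u)=\alpha|u|^{p-1}u$ with $\alpha\in\mathbb C\setminus\{0\}$. There is no $T>0$ such that all small data have solutions on $[0,T]$ obeying (6) there.

*Proof.* Let $p_1=\min(p,\frac{d+2}{d-2})$. Then $p_1>D/(D-2)$ and $H\subset L^{p_1+1}$. For free solutions $v$ define
$$\mathcal N_{N,T}(\mathbf v(0))=N^{1/(p_1+1)}\|\Theta_N\operatorname{Re}v\|_{L^{p_1+1}([0,T]\times G)}.$$
These are continuous seminorms on the real Banach space $E$.

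By (P3) and Hölder's inequality, $\|\Theta_Nv_N(t)\|_{p_1+1}\gtrsim N^{D/2-D/(p_1+1)}$ for $t\le t_0$. Test with $v_N$ and $iv_N$ and use (P2). The norm of $\mathcal N_{N,T}$ is then at least $c_TN^\beta$, where
$$\beta=\frac{1-D}{p_1+1}+\frac D2-1=\frac{p_1(D-2)-D}{2(p_1+1)}>0. \tag{11}$$
By the Banach–Steinhaus theorem, the set
$$\mathcal M=\bigcup_{j\ge1}\Big\{\sup_N\mathcal N_{N,1/j}<\infty\Big\}$$
is meagre in $E$.

Next let $v$ be a real free solution. Let $w\in C([0,T];H)\cap C^1([0,T];L^2)$ solve the linear damped equation with source $F\in C([0,T];H^*)$. Since $\Theta_N$ commutes with $\mathcal R$,
$$\frac d{dt}\Big[e^{bt}\big(\langle\Theta_Nw_t,\Theta_Nv\rangle-\langle\Theta_Nw,\Theta_Nv_t\rangle\big)\Big]=e^{bt}\langle\Theta_NF,\Theta_Nv\rangle.$$
To justify this identity, replace $v$ by $S_Mv$ and let $M\to\infty$. By (P1),
$$\Big|\int_0^Te^{bt}\langle\Theta_NF,\Theta_Nv\rangle\,dt\Big|\le C_TN^{-1}\|\mathbf w\|_{L^\infty E}\|\mathbf v(0)\|_E. \tag{12}$$
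We also use that $g(y)=|y|^{p_1-1}y$ satisfies
$$(g(y)-g(y'))(y-y')\gtrsim|y-y'|^{p_1+1}\qquad(y,y'\in\mathbb R). \tag{13}$$

(i) Let $\tilde g(y)=\operatorname{sgn}(y)(|y|^{p_1}-1)_+$ and $f(u)=i\tilde g(\operatorname{Re}u)$. Since $|\tilde g'(y)|\le p_1|y|^{p-1}$, this $f$ satisfies (F$_p$).

Suppose $u$ is a solution on $[0,T]$. Then $v=\operatorname{Re}u$ is free, and $w=\operatorname{Im}u$ has source $F=\tilde g(v)$. The function $g-\tilde g$ is Lipschitz. So (12), (13) and (P1) give, with constants depending on $u$ and $T$,
$$\|\Theta_Nv\|^{p_1+1}_{L^{p_1+1}([0,T]\times G)}\lesssim N^{-1}+\|\Theta_Nv\|^2_{L^2([0,T]\times G)}\lesssim N^{-1}.$$
Hence $\mathbf u(0)\in\mathcal M$.

(ii) Here $p_1=p$. Suppose such a $T$ exists. Fix a real free solution $v$, and let $u^\epsilon$ be a solution obeying (6) with data $\epsilon\mathbf v(0)$. Then $u^\epsilon/\epsilon\to v$ in $C([0,T];L^{p+1})$. Apply (12) to $w=\epsilon^{-p}(u^\epsilon-\epsilon v)$ and let $\epsilon\to0$. With (13) this gives $\mathcal N_{N,T}(\mathbf v(0))\lesssim\|\mathbf v(0)\|_E$, uniformly in $N$ and $v$. This contradicts (11). ∎

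## 5. Construction of packets

### H-type groups

**Lemma 7.** The standard positive sub-Laplacian $L$ of an H-type group has packets of dimension $2n+3\ell/2$. On $\mathbb H^n$, $L^2$ has packets of dimension $n+1$.

*Proof.* We use the Gaussian waves of [BGX]. Take coordinates $(z,y)\in\mathbb R^{2n}\times\mathbb R^\ell$. At central frequency $\zeta$ the spectrum of $L$ is $\{(2j+n)|\zeta|\}_{j\ge0}$. On functions radial in $z$, $L=-\Delta_z-\frac14|z|^2\Delta_y$. Hence $e_\zeta=e^{i\zeta\cdot y-|\zeta||z|^2/4}$ satisfies $Le_\zeta=n|\zeta|e_\zeta$.

Let $\mathcal R=L^k$ and fix a small $\eta>0$. Put $(\Lambda,\rho)=(N^2,\eta N^{3/2})$ if $k=1$, and $(\Lambda,\rho)=(N,\eta N)$ if $k=2$ and $\ell=1$. In both cases $\Lambda^{k/2}=N$ and $\Lambda^{-n}\rho^{-\ell}\simeq N^{-D}$, with $D$ as claimed.

Fix a unit vector $\mu\in\mathbb R^\ell$, and put $\zeta_0=\Lambda\mu$ and $h_N=(0,\pi\mu/\Lambda)$. The operator $\Theta_N$ has multiplier $e^{i\pi\mu\cdot\zeta/\Lambda}-1=O((|\zeta|/\Lambda)^{k/2})$. This gives (P1).

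Let $a\ge0$ be smooth, supported in the unit ball, with integral one. Set $\omega(\zeta)=((n|\zeta|)^k+m-b^2/4)^{1/2}$ and
$$v_N=N^{D/2}e^{-bt/2}\int e^{it\omega(\zeta)}e_\zeta\;\rho^{-\ell}a\Big(\frac{\zeta-\zeta_0}\rho\Big)\,d\zeta.$$
This is a free solution, and Plancherel's theorem in $y$ gives (P2).

For $|\zeta-\zeta_0|\le\rho$ we have $|\nabla^2\omega|\lesssim N^{-3}$, so $\rho^2|\nabla^2\omega|\lesssim\eta^2$. For $0\le t\le1$ let
$$\Omega=\{|z|\le\Lambda^{-1/2},\ |y+t\nabla\omega(\zeta_0)|\le\eta/\rho\},\qquad |\Omega|\simeq N^{-D}.$$
On $\Omega$, the phase $t\omega(\zeta)+\zeta\cdot y$ is within $O(\eta)$ of its value at $\zeta_0$, and the Gaussian factor is bounded below. The multiplier of $\Theta_N$ is $-2+O(\eta)$. Thus $|\Theta_Nv_N|\gtrsim N^{D/2}$ on $\Omega$, which gives (P3). ∎

### Arbitrary stratified groups

**Lemma 8.** Every sub-Laplacian on a non-abelian stratified group has packets of dimension $(Q+3)/2$.

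No explicit eigenfunctions are available here. We work at the edge of a joint spectrum, and concentrate an approximate minimiser by averaging over symmetries.

*Proof.* Let $\zeta=-i\nabla_{x_s}$ be the frequency in the central layer $V_s$, where $s\ge2$. The operators $A$ and $\zeta$ commute. Their joint spectrum $\Sigma$ is closed, is invariant under $(a,\zeta)\mapsto(\lambda a,\lambda^s\zeta)$, and satisfies $|\zeta|\lesssim a^s$. Hence
$$c_0=\min\{a:(a,\zeta)\in\Sigma,\ |\zeta|=1\}$$
is positive and is attained at some point $(c_0,\mu)$. Moreover $a\ge c_0|\zeta|^{1/s}$ on $\Sigma$.

Put $R=N^{1/2}$. Let $(X_i)$ be a homogeneous basis of left-invariant fields, and let $B_R$ be the homogeneous ball of radius $R$ at the identity. Define the nonnegative quadratic forms
$$\mathcal Q(\phi)=\|A\phi\|_2^2-c_0^2\big\||\zeta|^{1/s}\phi\big\|_2^2,\qquad \mathcal P(\phi)=R^2\mathcal Q(\phi)+R^2\|(\zeta-\mu)\phi\|_2^2+\sum_i\|X_i\phi\|_2^2.$$
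Call $\phi\ne0$ *good* if $\phi\in C_c^\infty(B_{CR})$ and $\mathcal P(\phi)\le C\|\phi\|_2^2$, with $C$ independent of $R$.

*Step 1: good functions exist.* We use IMS localisation. Take a unit vector $u$ with joint spectrum within $R^{-2}$ of $(c_0,\mu)$. It is smooth and $\|X_iu\|_2\lesssim1$. Take a real $\varphi\in C_c^\infty(B_1)$ with $\|\varphi\|_2=1$, and put $\varphi_g(x)=R^{-Q/2}\varphi(\delta_{1/R}(g^{-1}x))$.

Then $\int\varphi_g^2\,dg=1$, so $\int\varphi_gX\varphi_g\,dg=0$ for every left-invariant field $X$. For $X\in V_j$ and $c\in\mathbb R$ it follows that
$$\int\|(X-ic)(\varphi_gu)\|_2^2\,dg=\|(X-ic)u\|_2^2+R^{-2j}\|X\varphi\|_2^2.$$
Consequently
$$\int\|A(\varphi_gu)\|_2^2\,dg\le c_0^2+CR^{-2},\qquad \int\|(\zeta-\mu)(\varphi_gu)\|_2^2\,dg\lesssim R^{-4}.$$
Using $|\zeta|^{2/s}\ge1-|\zeta-\mu|$ and Cauchy–Schwarz, we get $\int\mathcal Q(\varphi_gu)\,dg\lesssim R^{-2}$. So $\int\mathcal P(\varphi_gu)\,dg\lesssim1=\int\|\varphi_gu\|_2^2\,dg$. Since $\mathcal P$ is invariant under left translations, a translate of some $\varphi_gu$ is good.

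*Step 2: some good $\phi$ has half of its $L^2$ mass on a set of measure $O(R^{Q-3})$.* Since $V_s=[V_1,V_{s-1}]$, there are $X\in V_1$ and $Y\in V_{s-1}$ with $\mu\cdot[X,Y]\ne0$. Consider the three unitary groups
$$U_1(\tau)\phi=\phi(e^{\tau Y}\cdot),\qquad U_2(\tau)\phi=\phi(e^{\tau X}\cdot),\qquad U_3(\tau)\phi=e^{Q\tau/(2R)}\phi\circ\delta_{e^{\tau/R}}.$$
For $|\tau|\le1$ they preserve goodness. For $U_3$ this holds because $\mathcal Q$ is multiplied by $e^{2\tau/R}$ and $\zeta$ by $1+O(1/R)$. Their generators are $W_1$, $W_2$ and $R^{-1}(W_3+Q/2)$, for certain vector fields $W_i$.

Put $(j_1,j_2,j_3)=(1,s-1,s)$. In the left-invariant frame, the $V_l$-component of $W_i$ is a homogeneous polynomial of degree $j_i-(s-l)$, and vanishes if this number is negative. Let $\theta_i$ be the inner product of its $V_s$-component with $\mu$. Every good $\phi$ then satisfies
$$\|(W_i-\mathrm i\theta_i)\phi\|_2\lesssim R^{j_i-1}\|\phi\|_2. \tag{14}$$
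In this frame $W_1=\operatorname{Ad}(x^{-1})Y$, $W_2=\operatorname{Ad}(x^{-1})X$, and $W_3=\sum jx_j$ plus commutators. Hence
$$\theta_1=-\mu\cdot[x_1,Y],\qquad \theta_2=-\mu\cdot[x_{s-1},X]+\cdots,\qquad \theta_3=s\,\mu\cdot x_s+\cdots, \tag{15}$$
where the omitted terms involve only lower layers than the one displayed.

Fix $a\in C_c^\infty(-1,1)$ with $\|a\|_2=1$. For one of these groups $U$, with generator $\mathcal V$, and for $\beta\in\mathbb R$, put
$$\phi_\beta=(2\pi)^{-1/2}\int a(\tau)e^{-\mathrm i\beta\tau}U(\tau)\phi\,d\tau.$$
Integration by parts and Plancherel's theorem give
$$\int\|\phi_\beta\|_2^2\,d\beta=\|\phi\|_2^2,\qquad \int\|(\mathcal V-\mathrm i\beta)\phi_\beta\|_2^2\,d\beta=\|a'\|_2^2\|\phi\|_2^2,$$
$$\int\mathcal P(\phi_\beta)\,d\beta=\int|a(\tau)|^2\,\mathcal P(U(\tau)\phi)\,d\tau.$$
So if $\phi$ is good, then some $\phi_\beta$ is good and satisfies $\|(\mathcal V-\mathrm i\beta)\phi_\beta\|_2\lesssim\|\phi_\beta\|_2$. Take $U=U_i$ and rename this function $\phi$. By (14), and since $R\le R^{s-1}$ when $i=3$, there is a real $\beta_i$ with
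$$R^{2-2j_i}\|(\theta_i-\beta_i)\phi\|_2^2\lesssim\|\phi\|_2^2. \tag{16}$$

Do this for $i=1,2,3$ in turn, each time adding the left side of (16) to $\mathcal P$. The added bounds are preserved by the later groups: for $|\tau|\le1$, each flow changes a homogeneous polynomial of degree $j$ by $O(R^{j-1})$ on $B_{CR}$. We end with a good $\phi$, normalised by $\|\phi\|_2=1$, that satisfies (16) for all three $i$.

By Chebyshev's inequality, at least half of its mass lies in
$$\Omega_0=\{x\in B_{CR}:|\theta_i(x)-\beta_i|\le C'R^{j_i-1},\ i=1,2,3\}.$$
The three linear forms displayed in (15) are independent. This includes the case $s=2$, because $\mu\cdot[X,Y]\neq0$. Integrating from the top layer down, each of the three conditions saves a factor $R$. Thus $|\Omega_0|\lesssim R^{Q-3}$.

*Step 3: $\phi$ moves almost rigidly.* Let $l(\zeta)$ be the affine Taylor polynomial of $c_0|\zeta|^{1/s}$ at $\mu$. For $(a,\zeta)\in\Sigma$ and $\tau\ge0$,
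$$|e^{i\tau a}-e^{i\tau l(\zeta)}|^2\lesssim\tau\big(a^2-c_0^2|\zeta|^{2/s}\big)+(1+\tau)|\zeta-\mu|^2.$$
This is trivial if $|\zeta-\mu|\ge1/2$. Otherwise it follows from $|e^{iy}-1|^2\le2|y|$ and Taylor's formula. Taking $\tau=tN=tR^2$ gives
$$\|e^{itNA}\phi-e^{itNl(\zeta)}\phi\|_2^2\lesssim t+R^{-2}. \tag{17}$$
The operator $e^{itNl(\zeta)}$ is a unimodular constant times a central translation.

Let $\omega_N(a)=(N^2a^2+m-b^2/4)^{1/2}$, taking the root with nonnegative real and imaginary parts. Then $|\omega_N(a)-Na|\le|m-b^2/4|^{1/2}$. So for $t\le1$, (17) also holds with $\omega_N(A)$ in place of $NA$. Define
$$v_N(t)=e^{-bt/2}N^{Q/2}\big(e^{it\omega_N(A)}\phi\big)\circ\delta_N,\qquad h_N=\delta_{1/N}\exp(\pi\mu).$$
Then $v_N$ is a free solution and satisfies (P2). Property (P1) follows from $|e^{i\pi N^{-s}\mu\cdot\zeta}-1|\lesssim N^{-1}|\zeta|^{1/s}\lesssim N^{-1}a$ on $\Sigma$.

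Finally, $\|(e^{i\pi\mu\cdot\zeta}+1)\phi\|_2\lesssim R^{-1}$, so $\Theta_Nv_N=-2v_N+O(R^{-1})$ in $L^2$. For small $t_0$ and large $N$, (17) therefore gives (P3), with $\Omega$ a translate of $\delta_{1/N}\Omega_0$. This set has measure $\lesssim N^{-Q}R^{Q-3}=N^{-(Q+3)/2}$. ∎

## 6. Proofs of Theorems A and B

**Theorem A.** Here $d=Q\ge4$.

Part 1 follows from Theorem C(b) and Proposition 3, after decreasing $\sigma$ to at most $1/2$.

Part 2 follows from Lemma 8 and Proposition 6, since $D=(Q+3)/2$ gives $D/(D-2)=1+4/(Q-1)$.

For part 3, $Q=2n+2\ell$, and (D$_\sigma$) holds with $\sigma=\ell/2<\min(\frac{Q-2}2,\frac Q3)$ by [BGX, DH, ST]. Proposition 3 gives $\mathrm{WP}(p)$ for $p\le D/(D-2)$, where $D=2n+3\ell/2$. Lemma 7 and Proposition 6 apply with the same $D$, and give failure for all larger $p$. ∎

**Theorem B.** Part 1 is the first case of Proposition 3.

Part 2 follows from Theorem C(a) and Proposition 3, after decreasing $\sigma$ if necessary.

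In part 3, $d=n+1>2$. Lemma 7 and Proposition 6 apply with $D=d$, and $d/(d-2)=Q/(Q-\nu)$. Together with part 1 this gives the equivalence. ∎
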